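# A determinant proof of Turaev's surgery formula for torsions of 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract**

Turaev's surgery formula expresses the refined torsion of a closed 3-manifold through the Alexander–Conway functions of a surgery link and its sublinks. We derive it, with all signs and Euler structures, by expanding one determinant.

**Contents**

Introduction

1. Torsions and their refinements
2. Cell decompositions of fillings
3. One determinant for all fillings
4. The surgery formula for $\varphi$-torsions
5. The surgery formula for $\tau(M)$
6. The surgery formula for the Seiberg–Witten invariants

## Introduction

Turaev's torsion $\tau(M,e,\omega)$ refines the Reidemeister torsions of a closed 3-manifold $M$. It depends on an Euler structure $e$ and a homology orientation $\omega$, see [Tu1], [Tu2]. For $b_1(M)\geq1$ it carries the same information, up to sign, as the Seiberg–Witten invariant [MT], [Tu3].

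Let $M$ be obtained by surgery on a framed link $L$ in a homology sphere. The main theorem of [Tu4] (Theorem 11.2 there; see also [Tu5, Ch. VIII]) computes $\tau(M,e,\omega)$ from the linking matrix and the Alexander–Conway functions of the sublinks of $L$. It is assembled from a formula for the torsions $\tau^\varphi(M)$, where $\varphi$ maps $\mathbf Z[H_1(M)]$ to a field [Tu4, Theorem 9.2]. If no meridian goes to $1$, the latter formula has one term; this is the case quoted, for instance, in [Ba].

The difficulty lies in the meridians that do go to $1$. Turaev handles them by induction on the number of components, changing framings one twist at a time. His argument uses a Torres formula, an additivity theorem proved through torsions of non-acyclic twisted complexes, transitivity of induced homology orientations, and structure theorems for $\tau$ applied to auxiliary manifolds. I know of no other proof of the general case.

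We prove both theorems without this induction and without these tools. Every component $L_i$ but one contributes a column to a fixed determinant. In terms of the meridian $\mu_i$ and the framed longitude $\lambda_i$, with homology classes $t_i$ and $l_i$, this column is

$$\lambda_i,\qquad -\mu_i,\qquad\text{or}\qquad (t_i-1)\lambda_i-(l_i-1)\mu_i,$$

according to whether $L_i$ is surgered, erased, or drilled out. Thus each term of the surgery formula expands into determinants with columns of the first two kinds. All of them cancel except the one that computes $\tau^\varphi(M)$. They cancel because a polynomial of degree less than $d$ has zero alternating sum over the vertices of a $d$-cube. The same determinant gives the integrality needed to state the formula for $\tau$, and it works in any characteristic.

The determinant is a version of Lescop's Alexander function [Le2]. Florens and Massuyeau [FM] relate that function to torsion, up to signs and monomials. Linearity in a single slope is the content of [Tu4, Lemma 6.4], and modified linking matrices like those below occur in [Le1]. The new step is the simultaneous expansion, together with the cancellation in Lemma 4.3. The two sign counts of Section 2 and the projection to fields in Section 5 follow [Tu4] and are done here in full.

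Sections 1 and 2 fix normalizations, and the main argument occupies Sections 3 and 4. The proofs of the two theorems take only definitions from [Tu4]. The facts they quote are foundational results of [Tu1], [Tu2], stated in Section 1.

## 1. Torsions and their refinements

**1.1. Torsions.** We write $[x/y]$ for the determinant of a list of vectors $x$ in a basis $y$. Let $C=(C_3\to\dots\to C_0)$ be a complex over a field, with bases $\mathbf c_q$ of $C_q$ and cycles $\mathbf h_q$ representing bases of $H_q(C)$. Choose lists $\mathbf s_q\subset C_q$ such that $\partial\mathbf s_q$ is a basis of $\partial C_q$. Put $\alpha_q=\sum_{j\le q}\dim C_j$, $\beta_q=\sum_{j\le q}\dim H_j(C)$, and

$$\tau(C)=\prod_q[\partial\mathbf s_{q+1},\mathbf h_q,\mathbf s_q/\mathbf c_q]^{(-1)^{q+1}},\qquad \check\tau(C)=(-1)^{\sum_q\alpha_q\beta_q}\,\tau(C).\tag{1.1.a}$$

For an exact sequence $0\to C'\to C\to C''\to0$ with compatible bases and homology sequence $\mathcal H$, one has [Tu1, Lemma 3.4.2]

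$$\check\tau(C)=(-1)^{\nu+\theta}\,\check\tau(C')\,\check\tau(C'')\,\tau(\mathcal H),\tag{1.1.b}$$

$$\nu=\sum_q\alpha''_q\alpha'_{q-1},\qquad \theta=\sum_q\big((\beta_q+1)(\beta'_q+\beta''_q)+\beta'_{q-1}\beta''_q\big).$$

Let $X$ be a compact connected oriented 3-manifold whose boundary is a possibly empty union of tori. Decompose $X$ into ordered oriented cells. A *fundamental family* consists of one lift of each cell to the maximal abelian cover. It represents an *Euler structure* $e$, and translating a lifted $q$-cell by $h\in H_1(X)$ multiplies $e$ by $h^{(-1)^q}$. This action of $H_1(X)$ on Euler structures is free and transitive.

A *homology orientation* $\omega$ is an orientation of $H_*(X;\mathbf R)$. Let $\varepsilon_X$ be the sign of $\check\tau(C_*(X;\mathbf R))$, computed with a homology basis that is positive for $\omega$. For a ring homomorphism $\varphi$ from $\mathbf Z[H_1(X)]$ to a field, the fundamental family gives a basis of the twisted complex $C^\varphi_*(X)$. Put

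$$\tau^\varphi(X,e,\omega)=\varepsilon_X\,\tau(C_*^\varphi(X))$$

if this complex is acyclic, and $\tau^\varphi=0$ otherwise. The result depends only on $X,e,\omega,\varphi$ [Tu1], [Tu2].

For a finitely generated abelian group $H$, the total ring of fractions $Q(H)$ of $\mathbf Z[H]$ is a finite direct sum of fields. If $h\in H$ has infinite order, then $h-1$ is invertible in $Q(H)$. The element $\tau(X,e,\omega)\in Q(H_1(X))$ has as its components the torsions $\tau^\varphi(X,e,\omega)$, where $\varphi$ runs over the projections to these fields.

**1.2. Vector fields.** By [Tu2] (see also [BP, Sect. 1]), Euler structures correspond bijectively and $H_1(X)$-equivariantly to nonsingular vector fields pointing outwards along $\partial X$. The fields are taken up to homotopy and modification in a ball.

The correspondence starts with the standard field of a triangulation, which vanishes at the barycenters and flows towards barycenters of higher dimension. A fundamental family determines a 1-chain joining the zeros, its *Euler chain*, along which the zeros are cancelled. In the relative version, one omits the cells of $\partial X$ and the fields point inwards.

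Let $w$ be a nonzero linear vector field on the boundary tori. The *Chern class* $c(e)\in H_1(X)$ is dual to the obstruction to extending $w$ over $X$ transversely to a field representing $e$. It satisfies $c(he)=h^2c(e)$. For closed $X$ and a character $\varphi:H_1(X)\to U(1)$, duality [Tu2, Appendix B] gives

$$\overline{\tau^\varphi(X,e,\omega)}=\pm\,\varphi(c(e))^{-1}\,\tau^\varphi(X,e,\omega).\tag{1.2.a}$$

**1.3. Induced structures.** Let $V$ be a solid torus with an oriented core of class $h$. Consider the field that starts tangent to the core and turns radially outwards. Rotation about the core is transverse to it and has a simple zero along the core, so its Chern class is $h^{\pm1}$. Hence there is a unique Euler structure $e_V$ with $c(e_V)=h^{-1}$.

Let $X=E\cup V_1\cup\dots\cup V_p$ be obtained by gluing such solid tori, with core classes $h_i$, to a manifold $E$. An Euler structure $e$ on $E$ induces a structure $e^X$ on $X$. It is obtained by joining the fields $e$ and $e_{V_i}$ across a collar, in which one normal direction rotates through $w$ to the opposite one. A second linear field on the torus stays transverse throughout this rotation. The obstructions therefore add:

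$$c(e^X)=c(e)\,h_1^{-1}\cdots h_p^{-1}\in H_1(X).\tag{1.3.a}$$

Orient a meridional disc $D_i$ of $V_i$, and give $V_i=S^1\times D_i$ the product orientation. The basis $D_1,\dots,D_p,V_1,\dots,V_p$ orients $H_*(X,E;\mathbf R)$, independently of the numbering and of the orientations of the discs. A homology orientation $\omega$ of $E$ induces the homology orientation $\omega^X$ for which the homology sequence of $(X,E)$ has torsion of sign $(-1)^\kappa$, where

$$\kappa=p\,b_3(X)+(b_1(E)+1)(b_1(X)+p).\tag{1.3.b}$$

These are the conventions of [Tu4, Sects. 1.5, 3.2].

**1.4. Links.** From now on $L=L_1\cup\dots\cup L_m$ is a framed oriented link in an oriented integral homology sphere, and $E$ is its exterior. The meridian classes $t_i$ identify $\Lambda=\mathbf Z[H_1(E)]$ with $\mathbf Z[t_1^{\pm1},\dots,t_m^{\pm1}]$. Let $(a_{ij})$ be the linking matrix, with the framings on the diagonal. The framed longitude of $L_i$ has class $l_i=\prod_jt_j^{a_{ij}}$. For $I\subset\{1,\dots,m\}$, let $\overline I$ be its complement and put

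$$L^I=\bigcup_{i\in I}L_i,\qquad a_{j,I}=\sum_{i\in I}a_{ji}.$$

The homology orientation $\omega_L$ of $E$ is given by $[pt],t_1,\dots,t_m,g_1,\dots,g_{m-1}$, where $g_i$ is the oriented boundary of a tubular neighborhood of $L_i$. It is independent of the numbering.

For $k\in\mathbf Z^m$, we write $e_k$ for the Euler structure on $E$ with $c(e_k)=t^k=\prod_it_i^{k_i}$. Throughout, $k$ is a tuple for which $e_k$ exists. We check in Sect. 3.4 that these are exactly the *charges*, that is, the tuples with $k_i\equiv1+\sum_{j\ne i}a_{ij}\pmod 2$. Put $k^{\overline I}=(k_j-a_{j,I})_{j\in\overline I}$.

The Alexander–Conway function is defined as follows [Tu1, §4]. For any $e$, the rational function $A=\tau(E,e,\omega_L)$ satisfies $A(t^{-1})=\pm t^dA(t)$ for some $d\in\mathbf Z^m$. Then

$$\nabla_L=-t^dA(t_1^2,\dots,t_m^2),\qquad \nabla(L,k)=-t^{k/2}\,\nabla_L(t_1^{1/2},\dots,t_m^{1/2})\tag{1.4.a}$$

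do not depend on $e$. For a knot, $\nabla_L=\Delta_L(t^2)/(t-t^{-1})$, where $\Delta_L$ is the symmetric Alexander polynomial with $\Delta_L(1)=1$. Equivalently,

$$\nabla(L,k)=-t^{(k+1)/2}(t-1)^{-1}\Delta_L(t).\tag{1.4.b}$$

Finally, $M$ is the result of surgery on $L$, with the cores of the new solid tori oriented as the meridians of $L$. It carries the induced structures $e_k^M$ and $\omega_L^M$.

## 2. Cell decompositions of fillings

**2.1. The cells.** Decompose the $i$-th boundary torus of $E$ into a vertex $v_i$, a meridian $\mu_i$, a framed longitude $\lambda_i$ and a face $T_i=\mu_i\times\lambda_i$. Extend this to a cell decomposition of $E$. By merging 3-cells along a maximal tree of the dual graph, we arrange that there is only one 3-cell, $B$. Choose lifts of the cells, denoted by the same letters, so that

$$\partial\mu_i=(t_i-1)v_i,\qquad \partial T_i=(t_i-1)\lambda_i-(l_i-1)\mu_i.\tag{2.1.a}$$

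After translating the lift of $B$, we may assume that this family represents $e_k$. Let $r_q$ be the number of $q$-cells of $E$. Since $\chi(E)=0$, we have $r_2-1=r_1-r_0$.

A *filling* $X$ of $E$ is obtained by choosing, for each $i$, one row of the following table. The table also defines a 1-chain $x_i$.

| $L_i$ is | solid torus glued along $T_i$ | $x_i$ |
|---|---|---|
| drilled out | none | $\partial T_i$ |
| surgered | $\lambda_i$ bounds a disc; the core is parallel to $\mu_i$ | $\lambda_i$ |
| erased | $\mu_i$ bounds a disc; the core is parallel to $\lambda_i$ | $-\mu_i$ |

Each of the $p$ solid tori adds a disc $D_i$ with boundary $x_i$ and a 3-cell $Z_i=(\text{core})\times D_i$. We list these cells after those of $E$. Since $\mu_i\times\lambda_i=\lambda_i\times(-\mu_i)$ as oriented cells, in both cases there are lifts with

$$\partial D_i=x_i,\qquad \partial Z_i=(h_i-1)D_i-T_i.\tag{2.1.b}$$

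**2.2. Lemma.** *This fundamental family of $X$ represents $e_k^X$. The signs determined by $\omega_L$ and $\omega_L^X$ are related by $\varepsilon_X=(-1)^{p(r_0+r_1)}\varepsilon_E$.*

*Proof.* The standard field of a triangulation of $X$ points out of a regular neighborhood of the subcomplex $E$. The Euler chain of our family is the sum of an Euler chain of $E$ and relative Euler chains of the solid tori. Hence the zeros can be cancelled separately in each piece. The family therefore represents the union of the field $e_k$ with an inward field on each solid torus $V$, whose class $\sigma'$ is given by the cells $D,Z$.

By definition, $e_k^X$ is also such a union. Its inward class $\sigma$ is obtained from $e_V$ by adding the collar of Sect. 1.3. We show that $\sigma'=\sigma$.

Let $\iota$ be complex conjugation in both factors of $V=S^1\times D^2$. It inverts $h$. Thus $c(\iota e_V)=h=c(he_V)$, and so $\iota e_V=he_V$. As $\iota w=-w$ is homotopic to $w$ on the torus, we get $\iota\sigma=h\sigma$. A lift of $\iota$ carries the unoriented cells $D,Z$ to $D,h^{-1}Z$, so also $\iota\sigma'=h\sigma'$. Write $\sigma'=h^j\sigma$ and apply $\iota$. This gives $h^{j+1}\sigma=h^{1-j}\sigma$, whence $j=0$.

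For the signs, apply (1.1.b) to the real complexes of $E$, $X$ and $(X,E)$. Modulo 2,

$$\beta'=(1,m+1,0,0),\qquad \beta=(1,b_1(X)+1,b_3(X),0),\qquad \alpha''=\beta''=(0,0,p,0).$$

Hence $\nu=p(r_0+r_1)$ and $\theta=(m+1)b_1(X)+p(b_3(X)+1)+p(m+1)=\kappa+p$. The differential of $C''$ is zero, so $\check\tau(C'')=(-1)^p$. By definition, $\tau(\mathcal H)$ has sign $(-1)^\kappa$. Only the factor $(-1)^\nu$ remains. ∎

**2.3. Lemma.** *Let $X$ be the exterior of a nonempty sublink $L^{\overline I}$, obtained by erasing $L^I$. Then $e_k^X=e_{k^{\overline I}}$ and $\omega_L^X=\omega_{L^{\overline I}}$.*

*Proof.* The first equality is (1.3.a) with $h_i=l_i$. For the second, number the components so that $I=\{1,\dots,p\}$, and orient the discs so that they bound the meridians. The connecting maps of $(X,E)$ send $D_i$ to $t_i$ and $V_i$ to $g_i$. The remaining basis vectors of $H_*(E;\mathbf R)$ map, in order, to the basis of $H_*(X;\mathbf R)$ that defines $\omega_{L^{\overline I}}$. So the homology sequence has torsion $1$, while $\kappa=(m+1)m$ is even. ∎

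## 3. One determinant for all fillings

**3.1. Definition.** Fix an index $n$. Let $\mathbf c_q$ be the lifted $q$-cells of $E$, let $R$ be the list of its interior 2-cells, and let $\Gamma$ be the list of edges of a maximal tree in its 1-skeleton. Put

$$u_0=[\partial\Gamma,v_n/\mathbf c_0],\qquad u_2=[\partial B,R,(T_i)_{i\ne n}/\mathbf c_2].$$

Both are units of $\Lambda$. For $u_0$ this is seen by removing the leaves of the tree one by one. For $u_2$ it holds because $B$ passes over $T_n$ exactly once. Given $\Lambda$-chains $x=(x_i)$ of dimension 1, set

$$W_n(x)=\varepsilon_E\,(u_0u_2)^{-1}\,[\partial R,(x_i)_{i\ne n},\Gamma,\mu_n/\mathbf c_1]\in\Lambda.$$

The matrix is square because $r_2-1=r_1-r_0$. The function $W_n$ is linear in each $x_i$ with $i\neq n$, and it does not involve $x_n$.

**3.2. Lemma.** *Let $X$ be a filling, with chains $x$ as in Sect. 2.1. Let $\varphi$ be a ring homomorphism from $\mathbf Z[H_1(X)]$ to a field with $\varphi(t_n)\ne1$. Then*

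$$\tau^\varphi(X,e_k^X,\omega_L^X)=\frac{\varphi(W_n(x))}{(\varphi(t_n)-1)^\delta},\tag{3.2.a}$$

*where $\delta=1$ if $L_n$ is drilled out and $\delta=2$ if it is surgered.*

*Proof.* We compute in $C^\varphi_*(X)$, omit $\varphi$ from the notation, and let $\mathbf c_q$ denote the cells of $X$. Take

- $\mathbf s_1=(\Gamma,\mu_n)$;
- $\mathbf s_2=(R,(T_i)_{i\ne n})$, with $T_i$ replaced by $D_i$ whenever the $i$-th torus is filled;
- $\mathbf s_3=\mathbf c_3=(B,(Z_i))$.

Directly from the definitions,

$$[\partial\mathbf s_1/\mathbf c_0]=u_0(t_n-1),\qquad [\partial\mathbf s_2,\mathbf s_1/\mathbf c_1]=\varepsilon_Eu_0u_2\,W_n(x).$$

We claim that

$$[\partial\mathbf s_3,\mathbf s_2/\mathbf c_2]=(-1)^{p(r_0+r_1)}\,u_2\,(t_n-1)^{\delta-1}.$$

Moving the $p$ vectors $\partial Z_i$ past the $r_1-r_0$ vectors of $\mathbf s_2$ gives the sign. For $i\ne n$, formula (2.1.b) shows that the pair $(D_i,\partial Z_i)$ is obtained from $(T_i,D_i)$ by a matrix of determinant 1. So we may replace the first pair by the second. The list now begins with $\partial B,R,(T_i)_{i\ne n}$, which is a basis of the 2-chains of $E$ with determinant $u_2$. It continues with the discs $D_i$, except that for $\delta=2$ the vector $(t_n-1)D_n-T_n$ stands in place of $D_n$. This proves the claim.

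Thus $\partial\mathbf s_1$ is a basis of $C_0$, and $(\partial\mathbf s_3,\mathbf s_2)$ is a basis of $C_2$. Consequently the complex is acyclic exactly when $(\partial\mathbf s_2,\mathbf s_1)$ is a basis of $C_1$, that is, when $W_n(x)\ne0$. In that case (1.1.a) and Lemma 2.2 give (3.2.a). Otherwise both sides vanish. ∎

**3.3. Corollary.** *Let $n\notin I$. Put $x_i=-\mu_i$ for $i\in I$ and $x_i=\partial T_i$ for $i\notin I$. Then*

$$(t_n-1)\,\nabla(L^{\overline I},k^{\overline I})=W_n(x)\big|_{t_i=1\ (i\in I)}.\tag{3.3.a}$$

*Proof.* By Lemmas 2.3 and 3.2, it suffices to show for every link $L$ that $A=\tau(E,e_k,\omega_L)$ equals $\nabla(L,k)$. By (1.4.a), this follows from the symmetry $A(t^{-1})=\pm t^{-k}A(t)$, which we deduce from (1.2.a).

Let $\zeta_1,\dots,\zeta_m$ be complex roots of unity of the same prime order, and put $\varphi(t_i)=\zeta_i$. Since $A$ does not depend on the framing, we may choose the framing so that $\varphi(l_i)=1$ for all $i$. Then $\partial T_i$ specializes to $(\zeta_i-1)\lambda_i$. Comparing (3.2.a) for $E$ and for $M$ gives

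$$A(\zeta)=\prod_i(\zeta_i-1)\cdot\tau^\varphi(M,e_k^M,\omega_L^M).$$

By (1.3.a), $c(e_k^M)=\prod_it_i^{k_i-1}$. Complex conjugation and (1.2.a) now yield $A(\zeta^{-1})=\pm\zeta^{-k}A(\zeta)$. Such points $\zeta$ are Zariski dense, so $A(t^{-1})^2=(t^{-k}A(t))^2$. ∎

**3.4. Remark.** The equality $\nabla(L,k)=A$ shows that $\nabla(L,k)$ involves only integral powers of the variables. By (1.4.b), $k$ is therefore odd for a knot. Lemma 2.3, applied to the one-component sublinks, then shows that $k$ is always a charge. Since $c(he)=h^2c(e)$, every charge occurs.

## 4. The surgery formula for $\varphi$-torsions

**4.1. Setting and notation.** For $I\subset\{1,\dots,m\}$, define the matrix

$$\ell^I=(a_{ij}+\delta_{ij}\,a_{i,\overline I})_{i,j\in I},\qquad \det\ell^\emptyset=1.$$

For $I\subset J\subsetneq\{1,\dots,m\}$, let $H_{I,J}$ be the quotient of $H_1(E)$ by the relations

$$t_i=1\quad(i\in I),\qquad l_j=t_j^{\,a_{j,\overline I}}\quad(j\in J\setminus I).\tag{4.1.a}$$

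There is a homomorphism $H_{I,J}\to\mathbf Z$ sending every $t_j$ with $j\notin I$ to $1$. So these elements have infinite order, and in view of (3.3.a) we may put

$$\nabla_{I,J}=\nabla(L^{\overline I},k^{\overline I})\prod_{j\in J\setminus I}(t_j-1)^{-1}\in Q(H_{I,J}).$$

In [Tu4] these objects are denoted $\ell^I(L)$, $H(L^{\overline I},L^{\overline I\cap J})$ and $\nabla(L^{\overline I},L^{\overline I\cap J},k^{\overline I})$.

A homomorphism $\varphi$ from a group ring to a field extends to the fractions $a/s$ with $\varphi(s)\ne0$. We denote this extension by $\varphi_\#$.

**4.2. Lemma.** *For $j\in J\setminus I$, let $q_j$ be the Laurent polynomial $(t_j^{\,a_{j,\overline I}}-1)/(t_j-1)$. For every $n\notin J$ we have*

$$(t_n-1)\nabla_{I,J}=W_n(x)\in\mathbf Z[H_{I,J}],\qquad x_j=\begin{cases}-\mu_j,&j\in I,\\ \lambda_j-q_j\mu_j,&j\in J\setminus I,\\ \partial T_j,&j\notin J.\end{cases}\tag{4.2.a}$$

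*If $\operatorname{rank}H_{I,J}\ge2$, then $\nabla_{I,J}\in\mathbf Z[H_{I,J}]$.*

*Proof.* Write $G=H_{I,J}$. Over $\mathbf Z[G]$, formulas (2.1.a) and (4.1.a) give

$$\partial T_j=(t_j-1)(\lambda_j-q_j\mu_j)\qquad (j\in J\setminus I).$$

Dividing these columns of (3.3.a) by $t_j-1$ proves (4.2.a).

The same computation with $j\in J\setminus I$ in the role of $n$ gives $(t_j-1)^2\nabla_{I,J}=W_j(x)$. Hence $(t_j-1)^2\nabla_{I,J}\in\mathbf Z[G]$ for all $j\notin I$. It follows that $(t_j-1)^2W_n(x)$ vanishes in $\mathbf Z[G]/(t_n-1)=\mathbf Z[G/\langle t_n\rangle]$. If $\operatorname{rank}G\ge2$, some $t_j$ has infinite order in $G/\langle t_n\rangle$, so $W_n(x)$ itself vanishes in this ring. Thus $t_n-1$ divides $W_n(x)$ in $\mathbf Z[G]$. ∎

**4.3. Lemma.** *For every nonempty $K\subset\{1,\dots,m\}$,*

$$\sum_{I\subset K}(-1)^{|I|}\det\ell^I\prod_{j\in K\setminus I}a_{j,\overline I}=0.$$

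*Proof.* Take variables $y=(y_j)_{j\in K}$ and consider the matrix

$$P(y)=\Big(a_{ij}y_j+\delta_{ij}\Big(\sum_{s=1}^ma_{is}-\sum_{s\in K}a_{is}y_s\Big)\Big)_{i,j\in K}.$$

At the indicator vector of $I\subset K$, this matrix is block triangular with determinant $\det\ell^I\prod_{j\in K\setminus I}a_{j,\overline I}$. The entries of $P(y)$ have degree at most 1, and the sum of its columns is constant. Hence $\det P(y)$ has degree less than $|K|$. Each of its monomials therefore omits a variable, and so has zero alternating sum over $\{0,1\}^K$. ∎

**4.4. Theorem** ([Tu4, Theorem 9.2] in characteristic 0). *Let $k$ be a charge on $L$. Let $\varphi$ be a ring homomorphism from $\mathbf Z[H_1(M)]$ to a field, nontrivial on $H_1(M)$. Put $J=\{j\mid\varphi(t_j)=1\}$. Then*

$$\tau^\varphi(M,e_k^M,\omega_L^M)=\prod_{j\notin J}(\varphi(t_j)-1)^{-1}\sum_{I\subset J}(-1)^{|I|}\det\ell^I\;\varphi_\#(\nabla_{I,J}).\tag{4.4.a}$$

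*Proof.* Since $\varphi(l_j)=1$ for all $j$, the map $\varphi$ respects the relations (4.1.a). Choose $n\notin J$. By (4.2.a), each $\varphi_\#(\nabla_{I,J})$ is defined.

For $K\subset J$, let $w_K$ be the value of $(\varphi(t_n)-1)^{-2}\varphi(W_n(x))$ when $x_j=-\mu_j$ for $j\in K$ and $x_j=\lambda_j$ otherwise. By Lemma 3.2, the left side of (4.4.a) is $w_\emptyset$.

Under $\varphi$, the three kinds of columns in (4.2.a) become

$$-\mu_j,\qquad \lambda_j+a_{j,\overline I}\,(-\mu_j),\qquad (\varphi(t_j)-1)\lambda_j.$$

By multilinearity,

$$\prod_{j\notin J}(\varphi(t_j)-1)^{-1}\,\varphi_\#(\nabla_{I,J})=\sum_{K:\ I\subset K\subset J}w_K\prod_{j\in K\setminus I}a_{j,\overline I}.$$

Multiply by $(-1)^{|I|}\det\ell^I$ and sum over $I\subset J$. The coefficient of $w_\emptyset$ is 1. By Lemma 4.3, the coefficient of every other $w_K$ is 0. ∎

## 5. The surgery formula for $\tau(M)$

**5.1. Setting and notation.** Assume that $b_1(M)\ge1$. Put $H=H_1(M)$, let $[t_i]\in H$ be the meridian classes, and let $I_0=\{i\mid[t_i]\in\operatorname{Tors}H\}$. Then $I_0\ne\{1,\dots,m\}$.

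The *reduced inverse* $a^{-1}_{\rm red}$ of $a\in Q(H)$ is obtained by inverting the nonzero field components of $a$ and leaving the others equal to zero.

For $I\subset J\subset I_0$, let $\pi_J\in\mathbf Q[H]$ be the average of the elements of the finite subgroup generated by the $[t_j]$, $j\in J$. The relations (4.1.a) hold in $H$ modulo this subgroup. Hence there is an additive map $\mathbf Z[H_{I,J}]\to\mathbf Q[H]$, the *transfer*, given by

$$\Big(\prod_it_i^{d_i}\Big)^{\rm tr}=\pi_J\prod_i[t_i]^{d_i}.$$

**5.2. Theorem** ([Tu4, Theorem 11.2]). *Let $k$ be a charge on $L$. If $m-|I_0|\ge2$, then*

$$\tau(M,e_k^M,\omega_L^M)=\sum_{I\subset J\subset I_0}(-1)^{|I|}\det\ell^I\prod_{j\notin J}([t_j]-1)^{-1}_{\rm red}\;(\nabla_{I,J})^{\rm tr}.\tag{5.2.a}$$

*If $\overline{I_0}=\{n\}$, the same formula holds with the term $I=J=I_0$ replaced by*

$$(-1)^m\frac{\det\ell^{I_0}}{|\operatorname{Tors}H|}\Big(\sum_{h\in\operatorname{Tors}H}h\Big)[t_n]^{(k_n+1)/2}\,([t_n]-1)^{-2}\,\Delta_{L_n}([t_n]).\tag{5.2.b}$$

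*Proof.* We first check that the transfers are defined. By Lemma 4.2, it is enough that $\operatorname{rank}H_{I,J}\ge2$. Counting relations gives $\operatorname{rank}H_{I,J}\ge m-|J|$, which settles the first case.

In the second case, $[t_n]$ generates $H/\operatorname{Tors}H=\mathbf Z$ and the other meridians generate $\operatorname{Tors}H$. The relations $l_j=1$ in $H$ then force $a_{jn}=0$ for all $j$. For $I\ne I_0$, we obtain a surjection $H_{I,J}\to\mathbf Z^2$ by sending $t_n$ to $(1,0)$ and each $t_j$ with $j\in I_0\setminus I$ to $(0,1)$.

Now let $\varphi$ be the projection of $Q(H)$ to one of its fields, and put $J_\varphi=\{j\mid\varphi([t_j])=1\}$. Then $J_\varphi\subset I_0$, since $[t_j]-1$ is invertible for $j\notin I_0$. In particular, $\varphi$ is nontrivial on $H$.

Apply $\varphi$ to the right side of (5.2.a). The product of reduced inverses goes to zero unless $J\supset J_\varphi$. The average $\pi_J$ goes to 1 if $J\subset J_\varphi$ and to 0 otherwise. So only the terms with $J=J_\varphi$ survive, and they become the terms of (4.4.a).

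In the second case, (5.2.b) contains the factor $\pi_{I_0}$ and so goes to zero unless $J_\varphi=I_0$. If $J_\varphi=I_0$, it becomes the term $I=I_0$ of (4.4.a). This follows from (1.4.b), because $|I_0|=m-1$ and $k^{\overline{I_0}}=k_n$.

By Theorem 4.4, the two sides of the asserted formula agree in every field summand of $Q(H)$. ∎

**5.3. Remark.** Taking for $\varphi$ the natural map to $Q(H/\operatorname{Tors}H)$ in Theorem 4.4 gives the surgery formula for the refined Alexander polynomial [Tu4, Theorem 10.2]. Theorem 4.4 also determines $\tau$ when $b_1(M)=0$, since the component of $\tau$ at the trivial character is zero.

## 6. The surgery formula for the Seiberg–Witten invariants

**6.1. The general case.** For $b_1(M)\ge2$, the integer $SW(e,\omega)$ is the coefficient of $1\in H$ in $\tau(M,e,\omega)$, up to a sign independent of $e$. This is the theorem of [Tu3], with the conventions corrected in [Tu4, Appendix 3]. Taking this coefficient in (5.2.a) gives the surgery formula for $SW$.

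**6.2. Algebraically split links.** Suppose that $b_1(M)\ge2$ and that $a_{ij}=0$ for $i\ne j$. Put $f_i=a_{ii}$, so that $H=\bigoplus_i\mathbf Z/f_i\mathbf Z$ and $I_0=\{i\mid f_i\ne0\}$.

Let $I\subset I_0$. Each group $H_{I,J}$ is now free on the $t_j$ with $j\notin I$. Lemma 4.2 with $J=I\cup\{j\}$ shows that every $t_j-1$ with $j\notin I$ divides $\nabla(L^{\overline I},k^{\overline I})$. We therefore have finite expansions

$$\frac{\nabla_{L^{\overline I}}}{\prod_{j\notin I}(t_j^2-1)}=\sum_{d\in\mathbf Z^{\overline I}}z_d(L^{\overline I})\,t^d,\qquad \check\nabla_I:=\frac{\nabla(L^{\overline I},k^{\overline I})}{\prod_{j\notin I}(t_j-1)}=-\sum_dz_d(L^{\overline I})\,t^{(k+d)/2}.$$

For $i\in I_0$, put $s_i=\operatorname{sign}(f_i)\,(1+[t_i]+\dots+[t_i]^{|f_i|-1})$. Then $\varphi(s_i)$ equals $f_i$ if $i\in J_\varphi$ and equals 0 otherwise. Since $\det\ell^I=\prod_{i\in I}f_i$, Theorem 4.4 gives, one field at a time,

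$$\tau(M,e_k^M,\omega_L^M)=\sum_{I\subset I_0}(-1)^{|I|}\Big(\prod_{i\in I}s_i\Big)\check\nabla_I\big([t]\big).$$

The coefficient of $1$ yields formula (0.b) of [Tu4], written in terms of the erased components:

$$\pm SW(e_k^M,\omega_L^M)=\sum_{I\subset I_0}(-1)^{|I|}\prod_{i\in I}\operatorname{sign}(f_i)\sum_{d\in\mathbf Z^{\overline I},\ d\equiv-k\ (\mathrm{mod}\ 2f)}z_d(L^{\overline I}).$$

## References

[Ba] Y. Bao, *$\mathfrak{gl}(1|1)$-Alexander polynomial for 3-manifolds, Reidemeister torsion and lens spaces*, arXiv:2411.09923.

[BP] R. Benedetti and C. Petronio, *Reidemeister torsion of 3-dimensional Euler structures with simple boundary tangency and pseudo-Legendrian knots*, arXiv:math/0002143.

[FM] V. Florens and G. Massuyeau, *A functorial extension of the abelian Reidemeister torsions of three-manifolds*, arXiv:1403.4050.

[Le1] C. Lescop, Global surgery formula for the Casson–Walker invariant. Ann. of Math. Studies 140, Princeton Univ. Press (1996).

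[Le2] C. Lescop, *A sum formula for the Casson–Walker invariant*, Invent. Math. 133 (1998), 613–681.

[MT] G. Meng and C. H. Taubes, *$\underline{SW}$ = Milnor torsion*, Math. Res. Lett. 3 (1996), 661–674.

[Tu1] V. Turaev, *Reidemeister torsion in knot theory*, Russian Math. Surveys 41:1 (1986), 119–182.

[Tu2] V. Turaev, *Euler structures, nonsingular vector fields, and torsions of Reidemeister type*, Math. USSR Izvestia 34:3 (1990), 627–662.

[Tu3] V. Turaev, *A combinatorial formulation for the Seiberg–Witten invariants of 3-manifolds*, Math. Res. Lett. 5 (1998), 583–598.

[Tu4] V. Turaev, *Surgery formula for torsions and Seiberg–Witten invariants of 3-manifolds*, arXiv:math/0101108.

[Tu5] V. Turaev, Torsions of 3-dimensional manifolds. Progress in Math. 208, Birkhäuser (2002).
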